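\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{question}[prop]{Question}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

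\begin{document}

\title[Equations for secant varieties of scrolls]
{The number of equations defining the secant varieties of a rational normal scroll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-th secant variety of a sufficiently positive rational normal
scroll of dimension at least two in $\bP^N$ is the set-theoretic intersection of
$N-2k$ hypersurfaces, and that this number is optimal when $k$ is a prime power not
divisible by the characteristic. For arbitrary $k$, in characteristic different from
two, we determine the optimal number up to an error of $\log_2 k$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\geq 0$. Let
$\cS\subseteq\bP^N$ be the smooth rational normal scroll of type $(a_1,\dots,a_d)$, so
that $\dim\cS=d$ and $N+1=\sum_h(a_h+1)$. Let $\sigma_k\subseteq\bP^N$ be the closure of
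the union of the linear spaces spanned by $k$ points of $\cS$. We study the
\emph{arithmetic rank} $\ara(\sigma_k)$, which is the least number of hypersurfaces
whose intersection is $\sigma_k$ as a set.

When all $a_h\geq k$, the ideal of $\sigma_k$ is generated by the maximal minors of the
block Hankel matrix
\[
 \bigl(H_1\mid\cdots\mid H_d\bigr),\qquad
 H_h=\begin{pmatrix}
 x_{h,0}&x_{h,1}&\cdots&x_{h,a_h-k}\\
 \vdots&\vdots&&\vdots\\
 x_{h,k}&x_{h,k+1}&\cdots&x_{h,a_h}
 \end{pmatrix};
\]
see \cite{CJ}. This says little about the arithmetic rank. General principles place it
between the codimension $N+1-k(d+1)$ and the bound $N$ of Eisenbud and Evans \cite{EE}.

Our answer involves the arithmetic of $k$. Let $\nu(k)$ be the least integer $\nu$ such
that $k$ is a sum of $\nu$ distinct powers of a single prime $\ell\neq p$. The power
$\ell^0=1$ is allowed, and $\nu(k)=\infty$ if no such expression exists. For $p\neq2$,
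the binary expansion gives $\nu(k)\leq\log_2(k+1)$.

\begin{mainthm}\label{thm:A}
Suppose that $d\geq2$, $k\geq 1$, and $a_h\geq4k-1$ for all $h$. Then
\[
 N-2k+1-\nu(k)\ \leq\ \ara(\sigma_k)\ \leq\ N-2k.
\]
In particular, if $k$ is a power of a prime different from $p$, then
\[
 \ara(\sigma_k)=N-2k.
\]
\end{mainthm}

For the remaining values of $k$ we obtain only the two bounds. The lower bound needs just
$a_h\geq2k-1$, and it also applies to inhomogeneous equations for the affine cone. Under
that weaker assumption we prove $\ara(\sigma_k)\leq N-2k+1$. The lower bound is strong
enough to decide, for every $k$, whether the arithmetic rank equals the codimension.

\begin{maincor}\label{cor:B}
Suppose that $p\neq2$ and $a_h\geq2k-1$ for all $h$. Then $\sigma_k$ is a set-theoretic
complete intersection if and only if $d=1$ or $(d,k)=(2,1)$.
\end{maincor}

The arithmetic rank was previously known in the following three extreme cases.
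\begin{enumerate}
\item If $d=1$, there is a single Hankel block, and Valla \cite{Valla} proved that
$\sigma_k$ is a set-theoretic complete intersection.
\item If $k=1$ and $d\geq2$, B\u{a}descu and Valla \cite[Theorem 2]{BV} proved that
$\ara(\cS)=N-2$, extending Verdi's result for $d=2$. Further results on matrices with two
rows are in \cite{Barile,BCMM}.
\item If all $a_h=k$ and $d>k$, the matrix is generic, and the theorem of Bruns and
Schw\"anzl \cite{BS} gives $\ara(\sigma_k)=N+2-(k+1)^2$. Their method has recently been
applied to determinantal nullcones \cite{JPSW}.
\end{enumerate}
We know of no earlier determination with $d\geq2$, $k\geq2$ and all $a_h\geq 2k-1$. In
these three cases the answer is a polynomial in the parameters, and the prime factors of
$k$ play no role.

\subsection*{Ideas of the proof}

A point of the cone over $\sigma_k$ is a $d$-tuple of finite sequences with a common
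linear recurrence of order $k$. For the upper bound, we stratify the complement of the
cone using the minimal recurrences of these sequences. On each stratum we write down a
product of Hankel determinants and resultants that has no zeros and tends to zero at the
boundary. The strata are arranged in levels, and each level costs one equation, in the
spirit of the poset argument used for generic matrices in \cite{BS}. Taking the blocks
one at a time gives $N-2k+1$ levels. To save one more equation, we first restrict the
last block to its own secant variety. We then compare, root by root, its recurrence with
the common recurrence of the other blocks.

For the lower bound, we follow \cite{BS} in looking for \'etale cohomology of the
complement in high degree. We replace the singular varieties
$\sigma_1\subseteq\dots\subseteq\sigma_k$ by smooth secant bundles and the addition maps
between them, as Bertram \cite{Bertram} does for curves. These maps form a
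semi-simplicial resolution of the cone. Its homology is computed by a bar complex over
the divided power algebra $\bigoplus_jH_{2j}(\bP^j,\bF_\ell)$, which has a generator in
weight $k$ exactly when $k$ is a power of $\ell$. Bar constructions on posets of divisors
appear in the work of Das and Tosteson \cite{DT}. Related torsion occurs in the homology
of barycenter spaces \cite{KK} and in Vassiliev's bound for the complexity of root
finding \cite{Vassiliev}.

\subsection*{Outline of the paper}

Section \ref{sec:levels} explains how a stratification produces equations. In
\S\ref{sec:reduction} we derive Theorem \ref{thm:A} from three propositions. Section
\ref{sec:binary} collects the facts about binary forms that we need. The two propositions
behind the upper bound are proved in \S\ref{sec:first} and \S\ref{sec:second}. In
\S\ref{sec:bar} we construct the resolution by secant bundles, and in \S\ref{sec:lower}
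we use it to prove the third proposition and Corollary \ref{cor:B}. The cases left open
are listed in \S\ref{sec:questions}.

\subsection*{Notation}
\begin{itemize}
\item Varieties are reduced but may be reducible. A \emph{cone} is a subset of a vector
space that is stable under $K^{\times}$.
\item $S_a$ is the degree $a$ part of $K[X,Y]$, and $V_a$ is its dual. A \emph{form} is a
nonzero homogeneous element of $K[X,Y]$. Greatest common divisors and least common
multiples are defined up to scalars. We write $\ord_zF$ for the order of a form $F$ at
$z\in\bP^1$, and $\Res$ for the resultant.
\item For $F\in S_e$ and $y\in V_a$, we define $Fy\in V_{a-e}$ by $(Fy)(G)=y(FG)$, where
$V_{a-e}=0$ if $e>a$. We say that $F$ \emph{kills} $y$ if $Fy=0$.
\item Cohomology is \'etale cohomology, and Tate twists are omitted.
\end{itemize}

\section{Level functions}\label{sec:levels}

This section gives a criterion for cutting out one cone inside another by a prescribed
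number of equations.

\subsection{Arcs}

An \emph{arc} in a variety is a morphism from $\Spec K[[t]]$. We denote its generic point
by $x$ and its special point by $x^0$, and we mark invariants of $x^0$ by a superscript
$0$. Every point in the closure of a constructible set $\Omega$ is the special point of an
arc with generic point in $\Omega$, so closedness can be tested on arcs.

Our invariants make sense over any algebraically closed extension of $K$. At the generic
point of an arc we compute them over an algebraic closure of $K((t))$. A finite extension
of $K((t))$ is again a Laurent series field over $K$. We may therefore assume that any
finitely many points of $\bP^1$ attached to $x$ are defined over $K((t))$.

\subsection{From levels to equations}

\begin{definition}\label{def:level}
Let $Z\subseteq W$ be nonempty closed cones. A \emph{level function} on $W\setminus Z$ is
a constructible, $K^\times$-invariant, integer-valued function $\lambda$ with the
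following properties.
\begin{itemize}
\item[(L1)] For every arc in $W\setminus Z$, one has $\lambda(x^0)\leq\lambda(x)$.
\item[(L2)] Each level set $\lambda^{-1}(m)$ is a finite disjoint union of open and closed
subcones $\Omega$. Each $\Omega$ carries a nowhere vanishing homogeneous regular function
$f$ such that $\ord_tf(x)>0$ for every arc in $W$ with $x\in\Omega$ and
$x^0\notin\lambda^{-1}(m)$.
\end{itemize}
\end{definition}

By (L1), the sets $W_m=Z\cup\{\lambda\leq m\}$ are closed. The level sets in (L2) are
therefore locally closed, and we give them their reduced structure.

\begin{prop}\label{prop:levels}
If $W\setminus Z$ has a level function with values in $[m_0,m_1]$, then $Z$ is the common
zero set in $W$ of $m_1-m_0+1$ homogeneous polynomials of positive degree.
\end{prop}

\begin{proof}
It suffices to cut out $W_{m-1}$ in $W_m$ by one such polynomial. The functions in (L2)
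have positive degree, as one sees from the arcs $t\mapsto tw$ with $w\in\Omega$. After
taking powers they have the same degree, and they combine to a single function $f$ on
$W_m\setminus W_{m-1}$.

Let $\widetilde W\subseteq W_m\times\bP^1$ be the union of $W_{m-1}\times\{0\}$ and the
closure of the graph of $f$. By (L2), every point of $\widetilde W$ over $W_{m-1}$ has
second coordinate $0$. Hence $\widetilde W\subseteq W_m\times\bA^1$. The projection
$\widetilde W\to W_m$ is thus finite and surjective, and it is an isomorphism away from
$W_{m-1}$.

Let $R\subseteq\widetilde R$ be the two coordinate rings, and let $I\subseteq R$ be the
ideal of $W_{m-1}$. The finite $R$-module $\widetilde R/R$ is killed by some power $I^c$.
The second coordinate, still denoted by $f$, vanishes on the zero set of
$I\widetilde R$. A power of $f$ therefore lies in $I^c\widetilde R\subseteq R$. This power
is homogeneous of positive degree, and its zero set is $W_{m-1}$.
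\end{proof}

\subsection{Choosing exponents}

Our functions will be built from forms that are defined only up to scalars. The next lemma
will supply exponents for which the scalars cancel.

\begin{lemma}\label{lem:balance}
Let $I$ be a finite set. For each $\tau\in I$, let $e_\tau,\delta_\tau,c_\tau$ be positive
integers, and let $J_\tau\subseteq I$ satisfy $\sum_{\pi\in J_\tau}e_\pi<\delta_\tau$. Then
the system
\[
 \alpha_\pi\delta_\pi=c_\pi+\sum_{\tau\,:\,\pi\in J_\tau}\alpha_\tau e_\tau
 \qquad(\pi\in I)
\]
has a unique solution, and all $\alpha_\pi$ are positive rational numbers.
\end{lemma}

\begin{proof}
Put $u_\pi=\alpha_\pi\delta_\pi e_\pi$ and $v_\pi=c_\pi e_\pi$. The system becomes
$u=v+Pu$, where $P_{\pi\tau}=e_\pi/\delta_\tau$ if $\pi\in J_\tau$, and $P_{\pi\tau}=0$
otherwise. The rational matrix $P$ is nonnegative and its column sums are less than $1$.
So $1-P$ is invertible, and $u=\sum_{j\geq0}P^jv$ is positive.
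\end{proof}

\section{Reduction of Theorem \ref{thm:A} to three propositions}\label{sec:reduction}

For the rest of the paper, we fix $k\geq 1$ and assume that $a_h\geq2k-1$ for all $h$. Put
\[
 V=V_{a_1}\oplus\dots\oplus V_{a_d},\qquad n=\dim V=N+1,
\]
and write $x=(x_1,\dots,x_d)$ for a point of $V$. The cone over $\cS$ consists of the
points whose components are all multiples of evaluation at the same point of $\bP^1$.

Let $P_j\cong\bP^j$ be the space of forms of degree $j$ up to scalars. For
$0\leq j\leq k$, multiplication by such a form maps $V_{a_h}$ onto $V_{a_h-j}$. Hence the
\emph{secant bundle}
\[
 B_j=\{([F],x)\in P_j\times V\mid Fx=0\}
\]
is a vector bundle of rank $jd$ over $P_j$. It is proper over $V$. If $F$ has $k$ distinct
roots, the fiber of $B_k$ over $[F]$ is the span of the corresponding $k$ rulings of
$\cS$. Since $B_k$ is irreducible, its image
\[
 Z=\{x\in V\mid x\text{ is killed by a form of degree }k\}
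\]
is the affine cone over $\sigma_k$.

\begin{prop}\label{prop:first}
For every $d\geq1$, there is a level function on $V\setminus Z$ with values in $[2k+1,n]$.
\end{prop}

By Proposition \ref{prop:levels}, this gives $\ara(\sigma_k)\leq n-2k=N-2k+1$. To improve
the bound we use the intermediate cone
\[
 W=\{x\in V\mid x_d\text{ is killed by a form of degree }k\}.
\]

\begin{prop}\label{prop:second}
Suppose that $d\geq2$ and $a_h\geq4k-1$ for all $h$. Put $n'=n-a_d-1$. There is a level
function on $W\setminus Z$ with values in $[2k+2,\,n'+2k]$.
\end{prop}

\begin{prop}\label{prop:cohomology}
Suppose that $d\geq2$ and that $k$ is a sum of $\nu$ distinct powers of a prime
$\ell\neq p$. Then $H_c^{2k+\nu}(Z,\bF_\ell)\neq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Propositions \ref{prop:levels} and \ref{prop:first}, applied to the single block
$V_{a_d}$, show that $W$ is defined by $a_d+1-2k$ homogeneous equations. By Propositions
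\ref{prop:levels} and \ref{prop:second}, a further $n'-1$ equations define $Z$. The total
is $n-2k-1=N-2k$.

For the lower bound we use only $a_h\geq2k-1$. Let $\nu$ and $\ell$ be as in Proposition
\ref{prop:cohomology}, and put $U=V\setminus Z$. Since $2k+\nu\leq3k<2n$, we have
$H_c^{2k+\nu}(V,\bF_\ell)=0$. Thus $H_c^{2k+\nu}(Z,\bF_\ell)$ injects into
$H_c^{2k+\nu+1}(U,\bF_\ell)$, and Poincar\'e duality gives
\[
 H^{2n-2k-\nu-1}(U,\bF_\ell)\neq0.
\]
If $Z$ is the zero set of $c$ polynomials, then $U$ is a union of $c$ affine open sets. An
affine variety of dimension $n$ has no cohomology above degree $n$
\cite[VI.7.2]{Milne}, so Mayer--Vietoris shows that $U$ has none above degree $n+c-1$. It
follows that
\begin{equation}\label{eq:lower}
 c\geq n-2k-\nu=N-2k+1-\nu.\qedhere
\end{equation}
\end{proof}

\section{Properties of binary forms and Hankel determinants}\label{sec:binary}

We begin with a classical fact from Sylvester's theory of apolarity.

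\begin{lemma}\label{lem:gcd}
Suppose that the forms $F$ and $F'$ kill $y\in V_b$, and that $\deg\lcm(F,F')\leq b+1$.
Then $\gcd(F,F')$ kills $y$.
\end{lemma}

\begin{proof}
Write $F=Gu$ and $F'=Gu'$ with $u,u'$ coprime. The ideal $(u,u')$ contains every form of
degree at least $\deg u+\deg u'-1$. By hypothesis, this includes the degree $b-\deg G$. So
the ideals $(F,F')$ and $(G)$ agree in degree $b$.
\end{proof}

Suppose that $a\geq2k-1$ and that $y\in V_a$ is killed by a form of degree $k$. Let
$\mu(y)$ be a form of least degree that kills $y$. Lemma \ref{lem:gcd} shows that
\begin{equation}\label{eq:principal}
 \text{a form of degree at most $a+1-k$ kills $y$ if and only if $\mu(y)$ divides it.}
\end{equation}
In particular, $\mu(y)$ is unique up to a scalar.

Next we construct a function that tests whether an annihilator is minimal. Let $e\geq1$
and $\delta=b+2-2e\geq0$. For $w\in S_\delta$ and $y\in V_b$, consider the Hankel
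determinant
\[
 \Delta_w(y)=\det\bigl(y(wu_iu_j)\bigr)_{1\leq i,j\leq e},
\]
where $u_1,\dots,u_e$ is the monomial basis of $S_{e-1}$.

\begin{lemma}\label{lem:norm}
On the variety of pairs $(F,y)\in(S_e\setminus\{0\})\times V_b$ with $Fy=0$, there is a
regular function $\Nm(F,y)$ such that
\[
 \Delta_w(y)=\Nm(F,y)\Res(F,w)\qquad\text{for all }w\in S_\delta.
\]
It is homogeneous of degree $-\delta$ in $F$ and of degree $e$ in $y$. It vanishes if and
only if $y$ is killed by a divisor of $F$ of degree less than $e$.
\end{lemma}

\begin{proof}
Let $D\subseteq\bP^1$ be the subscheme defined by $F$. Then $S_{e-1}=H^0(\cO_D(e-1))$, and
$y$ is a functional on $H^0(\cO_D(b))$. If $w$ is coprime to $F$, multiplication by $w'/w$
on $H^0(\cO_D(e-1))$ has determinant $\Res(F,w')/\Res(F,w)$. Therefore
\[
 \Delta_{w'}(y)=\Delta_w(y)\Res(F,w')/\Res(F,w).
\]
The functions $\Delta_w(y)/\Res(F,w)$ thus glue to a regular function, which has the stated
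degrees.

Choose $w$ coprime to $F$ and trivialize $\cO_D(1)$. The radical of the pairing
$(u,v)\mapsto y(wuv)$ is the largest ideal of $\cO_D$ on which $y$ vanishes. The minimal
nonzero ideals of $\cO_D$ are generated by the forms $F/l$, with $l$ a linear factor of
$F$. This proves the last assertion.
\end{proof}

Combining Lemma \ref{lem:norm} with \eqref{eq:principal} gives the following test.

\begin{corollary}\label{cor:test}
Let $y\in V_a$ be killed by a form of degree $k$, where $a\geq 2k-1$. Let $R,F$ be forms with
\[
 RFy=0,\qquad\deg F\geq1,\qquad\deg RF\leq a+1-k,\qquad\deg R+2\deg F\leq a+2.
\]
Then $\Nm(F,Ry)\neq0$ if and only if $\ord_z\mu(y)=\ord_z(RF)$ at every root $z$ of $F$.
\qed
\end{corollary}

When a form $F$ is attached to the generic point of an arc, we always scale it so that its
coefficients lie in $K[[t]]$ and its reduction $\overline F$ modulo $t$ is nonzero. If $F$
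kills the generic point, then $\overline F$ kills the special point.

We also need a filtration of a single block $V_b$. Let $\Sigma_{2j}$ be the set of
elements killed by a form of degree $j$. Let $\Sigma_{2j-1}$ be the set of elements killed
by a form of degree $j$ that is divisible by $Y$. These are closed cones, and
\[
 \{0\}=\Sigma_0\subseteq\Sigma_1\subseteq\dots\subseteq\Sigma_{b+1}=V_b,
\]
where the last equality follows by counting linear conditions. Let $r(y)$ be the least $r$
with $y\in\Sigma_r$. For any form $G$ of degree at most $b$, the definition gives
\begin{equation}\label{eq:length}
 r(y)\leq r(Gy)+2\deg G.
\end{equation}
The next lemma is a version of Valla's theorem \cite{Valla}, in the form that we need.

\begin{lemma}\label{lem:valla}
For $1\leq r\leq b+1$, there is a homogeneous polynomial $g_r$ of positive degree on $V_b$
whose zero set in $\Sigma_r$ is $\Sigma_{r-1}$.
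\end{lemma}

\begin{proof}
Put $j=\lceil r/2\rceil$ and $\delta=b+2-2j$. If $r=2j$, then $\delta\geq1$, and Lemma
\ref{lem:norm} shows that $g_r=\Delta_{Y^\delta}$ has the required zero set.

Suppose that $r=2j-1$, and let $y\in\Sigma_r\setminus\Sigma_{r-1}$. There is a form $G$ of
degree $j-1$ with $YGy=0$. Since $2j-1\leq b+1$, Lemma \ref{lem:gcd} shows that $G$ is
unique up to a scalar. It spans the kernel of a matrix of constant rank, so $[G]$ depends
regularly on $y$. The expression
\[
 f(y)=\Nm(YG,y)\cdot y(GX^{b-j+1})^{\delta}
\]
has degree zero in $G$. It therefore defines a homogeneous regular function on
$\Sigma_r\setminus\Sigma_{r-1}$. The first factor is nonzero by Lemma \ref{lem:norm}. The
second is nonzero because $Gy\neq0$ and $Gy$ vanishes on all multiples of $Y$.

Consider an arc in $\Sigma_r$ with $y\notin\Sigma_{r-1}$ and $y^0\in\Sigma_{r-1}$. Then
$y^0$ is killed by $Y\overline G$ and by a form of degree $j-1$, hence by their greatest
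common divisor. So $\Nm(Y\overline G,y^0)=0$ and $\ord_tf>0$. We conclude by applying
Proposition \ref{prop:levels} with a single level.
\end{proof}

\section{The proof of Proposition \ref{prop:first}}\label{sec:first}

For $x\in V\setminus Z$, let $i$ be the least index such that no form of degree $k$ kills
all of $x_1,\dots,x_i$. For $x\in Z$, put $i=d+1$. Set $L_0=1$ and $\kappa_0=0$, and for
$1\leq h<i$ define
\[
 L_h=\lcm\bigl(\mu(x_1),\dots,\mu(x_h)\bigr),\qquad\kappa_h=\deg L_h.
\]
By \eqref{eq:principal} we have $\kappa_h\leq k$. If $x\notin Z$, we also put
$y=L_{i-1}x_i$ and $r=r(y)$. No form of degree $k-\kappa_{i-1}$ kills $y$, so
\begin{equation}\label{eq:exit}
 2\kappa_{i-1}+r\geq2k+1.
\end{equation}
We call $(i,\kappa_1,\dots,\kappa_{i-1},r)$ the \emph{type} of $x\in V\setminus Z$.

Define a constructible function on all of $V$ by
\begin{equation}\label{eq:lambda}
 \lambda(x)=\sum_{1\leq h<i}(2\kappa_h-\kappa_{h-1})+(\kappa_{i-1}+r)+\sum_{h>i}(a_h+1),
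\end{equation}
where only the first sum is present for $x\in Z$. The term belonging to the $h$-th block is
at most $a_h+1$, and hence $\lambda\leq n$. Collecting terms gives
\begin{equation}\label{eq:lambda2}
 \lambda(x)=
 \begin{cases}
 \sum_{h<i}\kappa_h+2\kappa_{i-1}+r+\sum_{h>i}(a_h+1),&x\notin Z,\\[2pt]
 \sum_{h<d}\kappa_h+2\kappa_d,&x\in Z.
 \end{cases}
\end{equation}
By \eqref{eq:exit}, we have $\lambda\geq2k+1$ outside $Z$.

\begin{lemma}\label{lem:semi1}
For an arc in $V$ with $x\notin Z$, one has $\lambda(x^0)\leq\lambda(x)$. Equality holds if
and only if $x^0\notin Z$ and $x^0$ has the same type as $x$.
\end{lemma}

\begin{proof}
For $h<i$, the form $\overline L_h$ kills $x^0_1,\dots,x^0_h$. Thus $i^0\geq i$, and
$L_h^0$ divides $\overline L_h$.

Suppose that $i^0>i$. The first $i$ blocks contribute
\[
 \sum_{h<i}\kappa_h^0+2\kappa_i^0\leq\sum_{h<i}\kappa_h+2k
\]
to $\lambda(x^0)$, and each later block contributes at most $a_h+1$. By \eqref{eq:exit} and
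\eqref{eq:lambda2}, we get $\lambda(x^0)<\lambda(x)$.

Suppose that $i^0=i$. Since $\Sigma_r$ is closed, $r(\overline L_{i-1}x_i^0)\leq r$. Applying
\eqref{eq:length} with $G=\overline L_{i-1}/L_{i-1}^0$ gives
\[
 2\kappa_{i-1}^0+r^0\leq2\kappa_{i-1}+r.
\]
Together with $\kappa_h^0\leq\kappa_h$, this proves the inequality. Equality forces
$\kappa_h^0=\kappa_h$ for all $h<i$, and then $r^0=r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Lemma \ref{lem:semi1} gives (L1) on $V\setminus Z$. It also shows that the set $\Omega$ of
points of a given type is closed in its level set. There are finitely many types, so
$\Omega$ is open in its level set as well.

For $x\in\Omega$ and $h<i$, write $L_h=M_1\cdots M_h$, where
$e_h=\deg M_h=\kappa_h-\kappa_{h-1}$. We take $M_h=1$ when $e_h=0$. By
\eqref{eq:principal}, the form $M_h$ spans the kernel of the map
$G\mapsto GL_{h-1}x_h$ on $S_{e_h}$. Hence $[M_h]$ depends regularly on $x\in\Omega$.
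Consider
\[
 f(x)=g_r(L_{i-1}x_i)\prod_{h<i,\ e_h>0}\Nm(M_h,L_{h-1}x_h)^{\alpha_h},
\]
with $g_r$ as in Lemma \ref{lem:valla}. Its degree in a nonconstant form $M_h$ is
\[
 \deg g_r+\sum_{h<j<i,\ e_j>0}\alpha_je_j-\alpha_h(a_h+2-2\kappa_h+\kappa_{h-1}).
\]
The number in parentheses is positive. By descending induction on $h$, we can choose
positive rational numbers $\alpha_h$ that make all these degrees zero. We replace $f$ by a
power with integral exponents. It is then a homogeneous regular function on $\Omega$.

At a root $z$ of $M_h$, we have $\ord_zL_h>\ord_zL_{h-1}$, and so
$\ord_z\mu(x_h)=\ord_zL_h$. Corollary \ref{cor:test} and Lemma \ref{lem:valla} therefore
show that $f$ has no zeros on $\Omega$.

Finally, take an arc with $x\in\Omega$. Every factor of $f$ has nonnegative order along it.
If $\ord_tf=0$, then all factors are nonzero at $t=0$. Corollary \ref{cor:test} and
induction on $h$ give $L_h^0=\overline L_h$ for $h<i$. The first factor then gives
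$r(L_{i-1}^0x_i^0)=r$. By \eqref{eq:principal} and \eqref{eq:exit}, no form of degree $k$
kills $x_1^0,\dots,x_i^0$. Hence $x^0\in\Omega$, which proves (L2).
\end{proof}

\section{The proof of Proposition \ref{prop:second}}\label{sec:second}

In this section, $d\geq2$ and $a_h\geq4k-1$ for all $h$. Write $V=V'\oplus V_{a_d}$ and
$x=(x',x_d)$, so that $\dim V'=n'$. Let $Z'\subseteq V'$ and $\lambda'$ be the cone and the
function \eqref{eq:lambda} attached to the first $d-1$ blocks. We have closed cones
\[
 Z\ \subseteq\ W^\flat=Z'\times\Sigma_{2k}\ \subseteq\ W=V'\times\Sigma_{2k}.
\]
The function $\lambda'$ will take care of $W\setminus W^\flat$, so the work lies in
$W^\flat\setminus Z$.

\subsection{Comparing two recurrences}

For $x\in W^\flat$, the forms $L_1,\dots,L_{d-1}$ of \S\ref{sec:first} are defined. Put
\[
 L=L_{d-1},\qquad D=\mu(x_d),\qquad T=\lcm(L,D).
\]
Then $\deg T\leq2k$, and $x\in Z$ if and only if $\deg T\leq k$. Our assumption on the
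$a_h$ makes \eqref{eq:principal} applicable to all forms of degree at most $2k$.

Call a root $z$ of $T$ \emph{positive}, \emph{negative} or \emph{neutral} according as
$\ord_zL-\ord_zD$ is positive, negative or zero. Let $s$ be the number of distinct neutral
roots, and define a constructible function on $W^\flat$ by
\[
 \psi(x)=2\deg T+s+\sum_{h\leq d-2}\kappa_h.
\]
Since $s\leq\deg\gcd(L,D)$, we have $2\deg T+s\leq2\kappa_{d-1}+2k$. By
\eqref{eq:lambda2}, this gives
\begin{equation}\label{eq:psi}
 2k+2\leq\psi(x)\leq\lambda'(x')+2k\qquad\text{for }x\in W^\flat\setminus Z.
\end{equation}

Let $x\in W^\flat\setminus Z$. We divide the roots of $T$ into \emph{classes}. The positive
roots form one class $C_+$, the negative roots form one class $C_-$, and each neutral root
forms a class by itself. Both $C_+$ and $C_-$ are nonempty, because $\deg T$ exceeds both
$\deg D$ and $\deg L$. For a divisor $G$ of $T$ and a class $C$, let $G_C$ be the largest
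factor of $G$ whose roots lie in $C$.

A pair $(h,C)$ with $1\leq h\leq d$ is \emph{admissible} unless it is $(d-1,C_-)$ or
$(d,C_+)$. For admissible pairs, put
\[
 F_{h,C}=(L_h/L_{h-1})_C\quad(h<d),\qquad F_{d,C}=D_C.
\]
We take $F_{h,C}=1$ when it is constant, and we fix the scalars in the forms $T_C$ by
setting
\[
 T_{C_+}=\prod_{h<d}F_{h,C_+},\qquad T_C=F_{d,C}\quad(C\neq C_+).
\]
The \emph{type} of $x$ now means the family of degrees of the $F_{h,C}$, up to renumbering
the neutral classes. There are finitely many types, and the type determines $\psi(x)$.

\begin{lemma}\label{lem:semi2}
For an arc in $W^\flat$ with $x\notin Z$, one has $\psi(x^0)\leq\psi(x)$. Equality holds if
and only if the following two conditions are satisfied.
\begin{itemize}
\item[(a)] Roots of $T$ in different classes have different limits at $t=0$.
\item[(b)] If $(h,C)$ is admissible and $z$ is the limit of a root in $C$, then
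$\ord_zL_h^0=\ord_z\overline L_h$ when $h<d$, and $\ord_zD^0=\ord_z\overline D$ when $h=d$.
\end{itemize}
In that case, $x^0\notin Z$, the classes of $x^0$ are the limits of the classes of $x$, and
$F_{h,C}^0=\overline F_{h,C}$ for all admissible pairs. In particular, the type is preserved.
\end{lemma}

\begin{proof}
We know that $L_h^0$ divides $\overline L_h$ and that $D^0$ divides $\overline D$. Thus
$\sum_{h\leq d-2}\kappa_h$ cannot increase, and it is preserved exactly when (b) holds for
$h\leq d-2$.

It remains to compare the values of $2\deg T+s$. Every root of $T^0$ is a limit of roots of
$T$. Fix a limit $z$, and let $z_1,\dots,z_c$ be the distinct roots of $T$ that tend to it.
Put
\[
 w=\sum_j\ord_{z_j}T,\qquad m=\ord_zL^0,\qquad m'=\ord_zD^0.
\]
Then $m\leq\sum_j\ord_{z_j}L\leq w$ and $m'\leq\sum_j\ord_{z_j}D\leq w$. At the generic
point, the $z_j$ contribute $2w$ plus the number of neutral roots among them. At the special
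point, $z$ contributes $2\max(m,m')$, plus $1$ if $m=m'>0$. There are four cases.
\begin{itemize}
\item If $\max(m,m')<w$, the contribution strictly decreases.
\item If $m=m'=w$, all $z_j$ are neutral. The contribution passes from $2w+c$ to $2w+1$, so
it is preserved exactly when $c=1$.
\item If $m=w>m'$, no $z_j$ is negative. The special contribution is $2w$, so the
contribution is preserved exactly when all $z_j$ are positive.
\item If $m'=w>m$, the contribution is likewise preserved exactly when all $z_j$ are negative.
\end{itemize}
This proves the inequality. If all $z_j$ are positive, then $m'<w$ automatically, and if
all are negative, then $m<w$. Hence equality at $z$ holds exactly when the $z_j$ lie in one
class $C$ and (b) holds at $z$ for the admissible pairs among $(d-1,C)$ and $(d,C)$. In that
case $\ord_zT^0=w$, and $z$ has the same sign as the $z_j$. The remaining assertions follow.
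\end{proof}

As in \S\ref{sec:first}, it follows that the set $\Omega$ of points of a given type is open
and closed in its level set of $\psi$ on $W^\flat\setminus Z$.

\subsection{The function on a stratum}

\begin{lemma}\label{lem:unit}
There is a nowhere vanishing homogeneous regular function $f$ on $\Omega$ such that
$\ord_tf(x)>0$ for every arc in $W^\flat$ with $x\in\Omega$ and $x^0\notin\Omega$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: the formula. Let $I$ be the set of admissible pairs $\tau=(h,C)$ with
$e_\tau=\deg F_\tau>0$. Put
\[
 R_{h,C}=\prod_{C'\neq C}T_{C'}\cdot\prod_{j<h}F_{j,C}\quad(h<d),\qquad
 R_{d,C}=\prod_{C'\neq C}T_{C'}.
\]
Then $R_\tau=\prod_{\pi\in J_\tau}F_\pi$ for a subset $J_\tau\subseteq I\setminus\{\tau\}$.
The form $R_\tau F_\tau$ divides $T$ and is divisible by $\mu(x_h)$. Since its degree is at
most $2k$ and $a_h\geq4k-1$, we have
\begin{equation}\label{eq:dominance}
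 \delta_\tau:=a_h+2-\deg R_\tau-2e_\tau>\deg R_\tau.
\end{equation}
So $\Nm_\tau=\Nm(F_\tau,R_\tau x_h)$ is defined. It has degree $-\delta_\tau$ in $F_\tau$,
and degree $e_\tau$ in each $F_\pi$ with $\pi\in J_\tau$. At every root of $F_\tau$, the
forms $\mu(x_h)$ and $R_\tau F_\tau$ have the same order. Hence $\Nm_\tau\neq0$ by Corollary
\ref{cor:test}.

Consider
\[
 f=\prod_{\tau\in I}\Nm_\tau^{\alpha_\tau}\cdot\prod_{\{\tau,\pi\}}\Res(F_\tau,F_\pi),
\]
where the second product runs over the pairs of elements of $I$ that belong to different
classes. That product is nonzero. Since there are at least two classes, it has positive
degree $c_\pi$ in every $F_\pi$. By \eqref{eq:dominance} and Lemma \ref{lem:balance}, there
are unique positive rational exponents $\alpha_\tau$ for which $f$ has degree zero in every
$F_\pi$. We replace $f$ by a power in which all exponents are even integers. By uniqueness
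of the $\alpha_\tau$, the result does not depend on the numbering of the neutral classes. It
is therefore a well-defined, nowhere vanishing, homogeneous function on the points of
$\Omega$.

\textbf{Step 2}: regularity. On $\Omega$, the form $T$ spans the kernel of the map
$G\mapsto Gx$ on $S_{\deg T}$, so $[T]$ depends regularly on $x$. The multiplication map
\[
 \prod_CP_{\deg T_C}\longrightarrow P_{\deg T}
\]
is \'etale on the open set of pairwise coprime tuples. Let $\Omega'\to\Omega$ be the pullback
of this \'etale map. Let $\widetilde\Omega\subseteq\Omega'$ be the constructible set where the
factorization is the one into classes, numbered according to the given type. It maps onto
$\Omega$.

We claim that $\widetilde\Omega$ is open in $\Omega'$. Take an arc in $\Omega'$ with special
point in $\widetilde\Omega$. By Lemma \ref{lem:semi2}, the factorization into classes at the
generic point reduces to the one at the special point. By the uniqueness in Hensel's lemma,
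it is the factorization carried by the arc. Thus the generic point lies in
$\widetilde\Omega$, which proves the claim.

On $\widetilde\Omega$, each $[T_C]$ is regular. By \eqref{eq:principal}, the form $F_\tau$
spans the kernel of $G\mapsto GR_\tau x_h$ on $S_{e_\tau}$. Induction on $h$ shows that each
$[F_\tau]$ is regular. Hence the pullback of $f$ to $\widetilde\Omega$ is regular. Its two
pullbacks to the reduced scheme $\widetilde\Omega\times_\Omega\widetilde\Omega$ agree at all
points, so $f$ is regular on $\Omega$ by \'etale descent.

\textbf{Step 3}: the boundary. Take an arc in $W^\flat$ with $x\in\Omega$. Every factor of
$f$ has nonnegative order along it. Suppose that $\ord_tf=0$, so that all factors are
nonzero at $t=0$. The resultants give condition (a) of Lemma \ref{lem:semi2}. By Corollary
\ref{cor:test}, at every root $z$ of $\overline F_{h,C}$ we have
\[
 \ord_z\mu(x_h^0)=\ord_z\bigl(\overline R_{h,C}\overline F_{h,C}\bigr).
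\]
By (a), the right side is $\ord_z\overline L_h$ for $h<d$, and $\ord_z\overline D$ for $h=d$.
This gives (b) for $h=d$, and for $h<d$ at the roots of $\overline F_{h,C}$. At the other
limits of roots in $C$, the forms $\overline L_h$ and $\overline L_{h-1}$ have the same order,
and (b) follows by induction on $h$. Lemma \ref{lem:semi2} now shows that $x^0\in\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Define a function on $W\setminus Z$ by
\[
 \varphi(x)=\begin{cases}
 \lambda'(x')+2k,&x\notin W^\flat,\\
 \psi(x),&x\in W^\flat.
 \end{cases}
\]
We have $\lambda'\leq n'$ on $V'$, and $\lambda'\geq2k+1$ outside $Z'$. Together with
\eqref{eq:psi}, this shows that $\varphi$ takes values in $[2k+2,\,n'+2k]$.

For arcs that stay in one of the two parts, (L1) follows from Lemmas \ref{lem:semi1} and
\ref{lem:semi2}. Since $W^\flat$ is closed, the only other case is $x\notin W^\flat$ and
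$x^0\in W^\flat\setminus Z$. Then \eqref{eq:psi} and Lemma \ref{lem:semi1} give
\[
 \varphi(x^0)\leq\lambda'\bigl((x')^0\bigr)+2k<\lambda'(x')+2k=\varphi(x).
\]
The strict inequality also shows that the two parts of each level set are open and closed in
it. On the part outside $W^\flat$, we obtain (L2) by pulling back the functions of
\S\ref{sec:first} from $V'$. On the part inside $W^\flat$, it is Lemma \ref{lem:unit}.
\end{proof}

\section{Secant bundles and the bar complex}\label{sec:bar}

We return to the assumption $a_h\geq2k-1$. Fix a prime $\ell\neq p$ and put
$\Lambda=\bF_\ell$. We write $H_q$ for the dual of $H_c^q(-,\Lambda)$. It is covariant for
proper maps and satisfies the K\"unneth formula.

Multiplication of forms defines proper maps
\[
 P_i\times P_j\to P_{i+j},\qquad B_j\times P_i\to B_{j+i}\quad(j+i\leq k).
\]
They make $A=\bigoplus_{j\geq0}H_*(P_j)$ an algebra and $M=\bigoplus_{j=0}^kH_*(B_j)$ an
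$A$-module. We call $j$ the \emph{weight} and $q$ the \emph{degree}. The module $M$ is zero in
weights above $k$.

The hyperplane class on $P_{i+j}$ pulls back to the sum of the two hyperplane classes. Hence
the fundamental classes $\gamma_j\in H_{2j}(P_j)$ satisfy
\[
 \gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}.
\]
They span a divided power algebra $\Gamma$. If $\xi\in H_0(P_1)$ is the class of a point,
then $\xi^{j-u}\gamma_u$ generates $H_{2u}(P_j)$, and so $A=\Gamma[\xi]$. The maps from the
$P_j$ to a point induce the quotient map from $A$ to $Q=A\otimes_\Gamma\Lambda=\Lambda[\xi]$.

\begin{lemma}\label{lem:ss}
There is a spectral sequence converging to $H_c^{s+q}(Z,\Lambda)$ whose term $E_2^{s,q}$ is
dual to the part of $\Tor_s^\Gamma(M,\Lambda)$ of weight $k$ and degree $q$.
\end{lemma}

\begin{proof}
For $s\geq0$, put
\[
 \cB_s=\coprod B_j\times P_{i_1}\times\dots\times P_{i_s},
\]
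where the union is over $j\geq0$ and $i_1,\dots,i_s\geq1$ with $j+i_1+\dots+i_s\leq k$. A
point of $\cB_s$ is a vector $x$ together with a chain $D_0<\dots<D_s$ of effective divisors
of degree at most $k$ on $\bP^1$, such that the equation of $D_0$ kills $x$. Omitting one
member of the chain defines face maps. The first $s$ of them multiply two adjacent factors,
and the last one drops $P_{i_s}$.

This is a semi-simplicial variety, empty for $s>k$, with proper augmentation maps
$\varepsilon_s\colon\cB_s\to Z$. Its total direct image $R\varepsilon_*\Lambda$ has a finite
filtration with graded pieces $R\varepsilon_{s*}\Lambda[-s]$; see \cite[\S5]{Deligne} for this
formalism. We obtain a spectral sequence
\[
 E_1^{s,q}=H_c^q(\cB_s,\Lambda)\ \Longrightarrow\ H_c^{s+q}(Z,R\varepsilon_*\Lambda).
\]
Let $A_+$ be the part of $A$ of positive weight. By the K\"unneth formula, the dual of the
complex $E_1$ is the weight $k$ part of the normalized bar complex with terms
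$M\otimes A_+^{\otimes s}\otimes Q$. Since $A$ is free over $\Gamma$, the homology of that
bar complex is
\[
 \Tor^A_s(M,Q)=\Tor_s^\Gamma(M,\Lambda).
\]

It remains to show that the natural map $\Lambda\to R\varepsilon_*\Lambda$ is an isomorphism.
By constructibility, it suffices to check this at each closed point $x\in Z$. By
\eqref{eq:principal}, the forms of degree at most $k$ that kill $x$ are the multiples of one
form, of some degree $j_0\leq k$. The fiber of $B_j$ over $x$ is therefore $P_{j-j_0}$ for
$j\geq j_0$, and it is empty otherwise.

By proper base change, the stalk of $R\varepsilon_*\Lambda$ at $x$ is computed by the
analogous spectral sequence for these fibers. In weights at most $k$, this replaces $M$ by
the free $A$-module on one generator of weight $j_0$ and degree $0$. The weight $k$ part of
the bar complex then has homology $\Lambda\xi^{k-j_0}$, placed at $s=q=0$. So the stalk is
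$\Lambda$ in degree zero, generated by the constant section $1$.
\end{proof}

\section{The proof of Proposition \ref{prop:cohomology} and Corollary \ref{cor:B}}
\label{sec:lower}

Let $s_\ell(m)$ be the sum of the digits of $m$ in base $\ell$. It is the least number of
powers of $\ell$ with sum $m$. We use the following standard computation.

\begin{lemma}\label{lem:tor}
If $\Tor_s^\Gamma(\Lambda,\Lambda)$ is nonzero in weight $m$, then $s\geq s_\ell(m)$. If $m$ is
a sum of $s$ distinct powers of $\ell$, then it is nonzero in weight $m$.
\end{lemma}

\begin{proof}
The algebra $\Gamma$ is the tensor product of the algebras $\Lambda[\gamma]/(\gamma^\ell)$ for
$\gamma=\gamma_{\ell^i}$ and $i\geq0$. Over one such factor, the minimal resolution of
$\Lambda$ has rank one in each homological degree, and its differentials are alternately
$\gamma$ and $\gamma^{\ell-1}$. The generator in homological degree $2c+\epsilon$, with
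$\epsilon\in\{0,1\}$, has weight $c\ell^{i+1}+\epsilon\ell^i$. This is a sum of at most
$2c+\epsilon$ powers of $\ell$. Tensoring the resolutions gives the first assertion. Products
of the generators in homological degree one give the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cohomology}]
Define the \emph{excess} of a homogeneous element to be its degree minus twice its weight.
All elements of $\Gamma$ have excess zero. As a $\Gamma$-module, $M$ is therefore the direct
sum of its parts of fixed excess.

Since $B_j$ is a vector bundle of rank $jd$ over $P_j$, its homology lies in even degrees that
are at least $2jd$. As $d\geq2$, an element of $M$ of weight $j$ has even excess at least $2j$.
Thus the part of $M$ of excess $2u$ lies in weights at most $u$, and the part of excess zero is
$H_*(B_0)=\Lambda$. Filtering these parts by weight, we obtain three facts about the spectral
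sequence of Lemma \ref{lem:ss}.
\begin{enumerate}
\item $E_2^{s,q}=0$ unless $q=2k+2u$ with $u\geq0$.
\item $E_2^{s,2k}$ is dual to the weight $k$ part of $\Tor_s^\Gamma(\Lambda,\Lambda)$.
\item If $E_2^{s,2k+2u}\neq0$, then $\Tor_s^\Gamma(\Lambda,\Lambda)$ is nonzero in weight $k-j$
for some $0\leq j\leq u$.
\end{enumerate}

By (2) and Lemma \ref{lem:tor}, we have $E_2^{\nu,2k}\neq0$. By (1), all differentials leaving
this position vanish. A nonzero differential arriving there would have to start at
$(\nu-2u-1,\,2k+2u)$ for some $u\geq1$. By (3) and Lemma \ref{lem:tor}, there would then be
some $j\leq u$ with
\[
 \nu-2u-1\ \geq\ s_\ell(k-j)\ \geq\ s_\ell(k)-j\ \geq\ \nu-u,
\]
which is impossible. Hence $E_\infty^{\nu,2k}\neq0$, and $H_c^{2k+\nu}(Z,\Lambda)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
For a general point $([F],x)$ of $B_k$, we have $\mu(x_1)=F$. So $B_k\to Z$ is generically
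injective, and $Z$ has codimension $n-k(d+1)$ in $V$.

For $d=1$, Propositions \ref{prop:levels} and \ref{prop:first} recover Valla's theorem that
$\sigma_k$ is a set-theoretic complete intersection. For $(d,k)=(2,1)$, the same conclusion
is Verdi's theorem; see \cite[Theorem 2]{BV}.

In all other cases, we apply \eqref{eq:lower} with $\ell=2$. The arithmetic rank exceeds the
codimension by at least $k(d-1)-s_2(k)$. We have $s_2(k)\leq k$, with equality only for $k=1$,
so this number is positive.
\end{proof}

\section{Questions and open problems}\label{sec:questions}

The two bounds in Theorem \ref{thm:A} differ when $\nu(k)>1$. In characteristic zero this first
happens for $k=6$, where the arithmetic rank is either $N-13$ or $N-12$.

\begin{question}
Can $\sigma_k$ be defined by fewer than $N-2k$ equations when $k>1$ is not a prime power, or
when $k>1$ is a power of the characteristic?
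\end{question}

The assumption $a_h\geq4k-1$ was used only in \S\ref{sec:second}.

\begin{question}
Does the bound $\ara(\sigma_k)\leq N-2k$ hold whenever $d\geq2$ and all $a_h\geq2k-1$?
\end{question}

\end{document}
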